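\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The fixed-$q$ edge limit of the $q$-Krawtchouk ensemble\\ by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikitin proved that for fixed $0<q<1$ the edge kernel of the $q$-Krawtchouk ensemble converges to a spectral projection of a particular self-adjoint realization of the shifted $q^{-1}$-Hermite Jacobi expression. He also proved that the finite Jacobi matrices converge to this realization in the strong resolvent sense. We give a short elementary proof of the whole theorem. It rests on one estimate: the $n$-th coordinate of each eigenvector is $O(q^{n/4})$, uniformly in the size of the system. No theory of moment problems is used, and the orthogonality and completeness of the $q^{-1}$-Hermite polynomials are obtained rather than quoted. The proof also shows that the resolvents converge in trace norm.
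\end{abstract}

\section{Introduction}

\paragraph{What was known.}
Borodin and Olshanski \cite{BO} derive limits of correlation kernels from limits of Jacobi matrices when the limiting matrix is essentially self-adjoint. This hypothesis fails at the edge of the $q$-Krawtchouk ensemble with fixed $0<q<1$. The limit in that case was found by Nikitin \cite[Theorem~1.1]{N}. His proof, the only one we know of, has four ingredients.
\begin{enumerate}
\item The closed formula for the norms of the $q$-Krawtchouk polynomials, and its asymptotics.
\item The orthogonality and completeness of the continuous $q^{-1}$-Hermite polynomials on a bilateral lattice. This theorem is quoted, and it is what makes the limiting transform unitary. Ismail and Masson \cite{IM} proved it using the Nevanlinna parametrization and theta function identities. Christiansen and Koelink \cite{CK} reproved it by the spectral analysis of a doubly infinite Jacobi operator.
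\item For resolvent convergence, a ``maximal-atom selection principle''. It is proved by weak compactness of spectral measures and the theory of $N$-extremal solutions of indeterminate moment problems \cite{S}.
\item For the Christoffel--Darboux formula, the dual $q$-Krawtchouk difference operator and its limit.
\end{enumerate}

\paragraph{What is new.}
We prove the full theorem without any of these four inputs. Apart from basic Hilbert space theory, we use only the difference equation that defines the finite matrices and two textbook identities \cite{GR}, the finite $q$-binomial theorem and Jacobi's triple product:
\begin{equation}\label{eq:classical}
\prod_{i=1}^{m}(1+q^it)=\sum_{j=0}^m q^{j(j+1)/2}\qb mj t^j,
\qquad
\sum_{r\in\Z}q^{r(r-1)/2}v^r=(-v,-q/v,q;q)_\infty .
\end{equation}
The new points are the uniform bound \eqref{eq:bound}, which makes each eigenvector converge in norm, and the identity \eqref{eq:key}, which gives completeness and identifies the limit operator at the same time. The trace-norm convergence in part (b) below is stronger than the convergence stated in \cite{N}. Ingredient~2 comes out as part (a). We neither need nor reprove the general selection principle of \cite{N}.

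\paragraph{What is borrowed.}
The product \eqref{eq:g} is the classical generating function of the dual $q$-Krawtchouk polynomials \cite[\S14.17]{KLS}; see also \cite{AKW}. Formulas \eqref{eq:limits} are in \cite{IM}, and relation \eqref{eq:dual} is in \cite{CK,BC}. All three are derived below. The index $l=N-k$ and the two summations in Step~5 follow \cite{N}.

\section{Statement}

Fix $0<q<1$. Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, with several arguments denoting a product. For $0\le j\le m$ put
$\qb mj=\prod_{r=1}^j\frac{1-q^{m-j+r}}{1-q^r}$,
and put $\qb mj=0$ for $j>m$. Looking at each factor, we see that
\begin{equation}\label{eq:binom}
1\le\qb mj\le\frac1{(q;q)_\infty}\quad(0\le j\le m),
\qquad \lim_{m\to\infty}\qb mj=\frac1{(q;q)_j}.
\end{equation}
The same coefficient in base $1/q$ is $\qb mj_{1/q}=q^{-j(m-j)}\qb mj$. Let $(e_n)_{n\ge0}$ be the standard basis of $\ell^2=\ell^2(\Z_+)$. We regard $\C^{M+1}$ as the span of $e_0,\dots,e_M$ and write $\widehat T=T\oplus0$ for an operator $T$ on it. Finally, set
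\[
\sigma(u)=u-u^{-1}.
\]

\paragraph{The finite model.}
For $p>0$, the $q$-Krawtchouk polynomials $Y_k(x)=K_k(q^{-x};p,M;q)$, $0\le k\le M$, are orthogonal on $\{0,\dots,M\}$ with weight $w_x=(q^{-M};q)_x(-p)^{-x}/(q;q)_x$. They satisfy \cite[(14.15.5)]{KLS}
\[
\Lambda_kY_k(x)=(1-q^{x-M})\bigl(Y_k(x+1)-Y_k(x)\bigr)-p(1-q^x)\bigl(Y_k(x-1)-Y_k(x)\bigr),
\]
where $\Lambda_k=q^{-k}-1+p-pq^k$. Put $\psi_k(n)=\sqrt{w_{M-n}}\,Y_k(M-n)$. The reflected correlation kernel $K_{M,N}$ of the $N$-particle ensemble is the orthogonal projection onto the span of $\psi_0,\dots,\psi_{N-1}$. The difference equation reads $H\psi_k=\Lambda_k\psi_k$, where $H$ is the symmetric tridiagonal matrix with
\[
H_{n,n}=q^{-n}-1+p(1-q^{M-n}),\qquad H_{n,n+1}=-\sqrt{p(q^{-n-1}-1)(1-q^{M-n})}.
\]
As in \cite{N}, put $A_M=p^{-1/2}(\Lambda_N-H)$, and let $p=p_M$ and $N=N_M$ vary so that
\begin{equation}\label{eq:regime}
N\to\infty,\qquad M-N\to\infty,\qquad \rho_M:=pq^{2N}\to\rho\in(0,\infty).
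\end{equation}

\paragraph{The limit objects.}
Let $a_n=\sqrt{q^{-n-1}-1}$, so that $a_{-1}=0$, and let $c_\rho=\rho^{-1/2}-\rho^{1/2}$. The limiting Jacobi expression is
\[
(\tau f)_n=a_nf_{n+1}+c_\rho f_n+a_{n-1}f_{n-1}.
\]
A \emph{self-adjoint realization} of $\tau$ is a self-adjoint operator on $\ell^2$ that acts by $\tau$ and whose domain contains every $e_n$. Define polynomials $P_n$ by
\[
P_0=1,\qquad sP_n(s)=a_nP_{n+1}(s)+a_{n-1}P_{n-1}(s).
\]
Thus $P_n(s)=\omega_nh_n(s/2\mid q)$, where $h_n$ is the continuous $q^{-1}$-Hermite polynomial and $\omega_n=q^{n(n+1)/4}/\sqrt{(q;q)_n}$. For $l\in\Z$ put
\begin{gather*}
u_l=\rho^{1/2}q^{-l},\qquad s_l=\sigma(u_l),\qquad \lambda_l=s_l+c_\rho,\qquad \varphi_l=(P_n(s_l))_{n\ge0},\\
\mu_l=Z^{-1}\rho^{-2l}q^{l(2l-1)}(1+\rho^{-1}q^{2l}),\qquad Z=(-\rho^{-1},-q\rho,q;q)_\infty .
\end{gather*}
The sequence $\lambda_l$ is strictly increasing, and $\lambda_0=0$.

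\begin{theorem}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[(a)] The vectors $\sqrt{\mu_l}\,\varphi_l$, $l\in\Z$, form an orthonormal basis of $\ell^2$. The operator $A_\rho$ that is diagonal in this basis with eigenvalues $\lambda_l$ is a self-adjoint realization of $\tau$. Its spectral measure at $e_0$ is $\sum_l\mu_l\delta_{\lambda_l}$.
\item[(b)] For $z\notin\R$, $(A_M-z)^{-1}\oplus0\to(A_\rho-z)^{-1}$ in trace norm. In particular, $\widehat A_M\to A_\rho$ in the strong resolvent sense.
\item[(c)] $\widehat K_{M,N}$ converges strongly, hence entrywise, to $K_\rho:=\ind_{(0,\infty)}(A_\rho)$, and
\begin{equation}\label{eq:series}
K_\rho(m,n)=\sum_{l\ge1}\mu_lP_m(s_l)P_n(s_l).
\end{equation}
\item[(d)] For $m\ne n$,
\begin{equation}\label{eq:CD}
K_\rho(m,n)=\frac{q}{\rho(\rho+q)Z}\cdot\frac{P_m(s_0)P_n(s_1)-P_m(s_1)P_n(s_0)}{q^m-q^n}.
\end{equation}
For all $m,n$, with $\Theta(v)=\sum_{l\ge1}q^{2l^2}v^l$ and $D_r^{m,n}=(-1)^r\sum_{i+j=r}\qb mi_{1/q}\qb nj_{1/q}$,
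\begin{equation}\label{eq:theta}
K_\rho(m,n)=\frac{\omega_m\omega_n}{Z}\sum_{r=0}^{m+n}D_r^{m,n}\rho^{\frac{m+n}2-r}
\Bigl[\Theta\Bigl(\frac{q^{2r-m-n-1}}{\rho^2}\Bigr)+\frac1\rho\,\Theta\Bigl(\frac{q^{2r-m-n+1}}{\rho^2}\Bigr)\Bigr].
\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof}

Write $A_M=J_M+c_{\rho_M}$, where $J_M=p^{-1/2}(p-1-H)$. Then
\[
(J_M)_{n,n+1}=\sqrt{(q^{-n-1}-1)(1-q^{M-n})},\qquad (J_M)_{n,n}=bq^{-n},\qquad b=p^{1/2}q^M-p^{-1/2}.
\]
The eigenvalue of $J_M$ on $\psi_k$ is $\sigma(p^{1/2}q^k)$, and these $M+1$ eigenvalues are distinct. Since $b=\rho_M^{1/2}q^{M-N}-\rho_M^{-1/2}q^N\to0$, we have
\begin{equation}\label{eq:coef}
A_Me_n\to\tau e_n\qquad\text{for each }n.
\end{equation}

\subsection*{Step 1. The finite eigenvectors}

Let $0\le k\le M$ and $u=p^{1/2}q^k$, and put
\begin{equation}\label{eq:g}
g(t)=\sum_{n=0}^Mg_nt^n:=\prod_{i=1}^{M-k}(1+uq^it)\prod_{j=1}^{k}(1-u^{-1}q^jt).
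\end{equation}
Replacing $t$ by $t/q$ shifts both ranges down by one. Hence
\[
(1+ut)(1-u^{-1}t)\,g(t)=(1+uq^{M-k}t)(1-u^{-1}q^kt)\,g(t/q),
\]
that is, $(1+\sigma(u)t-t^2)\,g(t)=(1+bt-q^Mt^2)\,g(t/q)$. Comparing coefficients of $t^{n+1}$ gives
\[
\sigma(u)g_n=(q^{-n-1}-1)g_{n+1}+bq^{-n}g_n+(1-q^{M-n+1})g_{n-1}\qquad(0\le n\le M),
\]
with $g_{-1}=g_{M+1}=0$. Put $y_n=d_ng_n$, where $d_n=q^{-n(n+1)/4}\qb Mn^{-1/2}$. Since $d_{n+1}^2/d_n^2=(q^{-n-1}-1)/(1-q^{M-n})$, the last display becomes
\[
J_My=\sigma(u)y,\qquad y_0=1.
\]
So $y$ is the multiple of $\psi_k$ with $y_0=1$.

Now expand the two products in \eqref{eq:g} by \eqref{eq:classical}. For $i+j=n$ we have $\frac{i(i+1)}2+\frac{j(j+1)}2-\frac{n(n+1)}4=\frac n4+\frac{(i-j)^2}4$. Therefore
\begin{equation}\label{eq:y}
y_n=q^{n/4}\qb Mn^{-1/2}\sum_{i+j=n}(-1)^j\qb{M-k}i\qb kj\,q^{(i-j)^2/4}u^{i-j}.
\end{equation}
By \eqref{eq:binom}, this gives the estimate on which the proof rests:
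\begin{equation}\label{eq:bound}
|y_n|\le C(u)\,q^{n/4},\qquad C(u)=(q;q)_\infty^{-2}\sum_{r\in\Z}q^{r^2/4}u^r .
\end{equation}
The function $C$ is continuous on $(0,\infty)$ and does not depend on $M$, $k$ or $n$.

\subsection*{Step 2. Each eigenvector converges in norm}

For $N-M\le l\le N$, let $\varphi_l^M\in\ell^2$ be the vector $y$ with $k=N-l$. Its parameter is $u=\rho_M^{1/2}q^{-l}$, and its eigenvalue under $A_M$ is
\[
\lambda_l^M=\sigma(\rho_M^{1/2}q^{-l})+c_{\rho_M}.
\]
Fix $l\in\Z$ and let $M\to\infty$. Then $k\to\infty$, $M-k\to\infty$, $u\to u_l$ and $\lambda_l^M\to\lambda_l$. The recurrence $J_My=\sigma(u)y$ tends to the recurrence defining $P_n(s_l)$, so $y_n\to P_n(s_l)$ by induction on $n$. By \eqref{eq:bound} and dominated convergence,
\begin{equation}\label{eq:norm}
\varphi_l\in\ell^2\qquad\text{and}\qquad\|\varphi_l^M-\varphi_l\|\to0 .
\end{equation}
In particular the nonzero vectors $\varphi_l$ are pairwise orthogonal, because the $\varphi_l^M$ are.

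We also record the limits of \eqref{eq:y} and \eqref{eq:g}; the products in \eqref{eq:g} converge locally uniformly in $t$. They are
\begin{equation}\label{eq:limits}
\begin{gathered}
P_n(s_l)=\omega_n\sum_{j=0}^n(-1)^j\qb nj_{1/q}u_l^{\,n-2j},\\
F_l(t):=\sum_{n\ge0}\omega_nP_n(s_l)t^n=\prod_{i\ge1}(1+u_lq^it)(1-u_l^{-1}q^it).
\end{gathered}
\end{equation}

\subsection*{Step 3. Resolvents, completeness and kernels}

Let $E_l^M$ and $E_l$ be the rank-one orthogonal projections onto $\varphi_l^M$ and $\varphi_l$. By \eqref{eq:norm}, $E_l^M\to E_l$ in trace norm. Fix $z\notin\R$. Since $\rho_M$ stays in a compact subset of $(0,\infty)$, the formula for $\lambda_l^M$ gives $|\lambda_l^M-z|^{-1}\le C_zq^{|l|}$, with $C_z$ independent of $l$ and $M$. By dominated convergence again,
\[
R_M:=(A_M-z)^{-1}\oplus0=\sum_{l=N-M}^{N}\frac{E_l^M}{\lambda_l^M-z}
\ \longrightarrow\ R:=\sum_{l\in\Z}\frac{E_l}{\lambda_l-z}
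\]
in trace norm. For $M\ge n$ we have $R_M(A_M-z)e_n=e_n$. Letting $M\to\infty$ and using \eqref{eq:coef}, we get
\begin{equation}\label{eq:key}
R\,(\tau-z)e_n=e_n\qquad(n\ge0).
\end{equation}

By \eqref{eq:key}, every $e_n$ lies in the range of $R$, hence in the closed span of the $\varphi_l$. So the $\varphi_l$ form an orthogonal basis of $\ell^2$. The diagonal operator $A_\rho=\sum_l\lambda_lE_l$, on its natural domain, is therefore self-adjoint, and $R=(A_\rho-z)^{-1}$. Now \eqref{eq:key} says that $e_n\in D(A_\rho)$ and $A_\rho e_n=\tau e_n$. For $f\in D(A_\rho)$ it follows that $(A_\rho f)_n=\langle\tau e_n,f\rangle=(\tau f)_n$. Thus $A_\rho$ is a self-adjoint realization of $\tau$.

The difference $(\widehat A_M-z)^{-1}-R_M$ is $-z^{-1}$ times the projection onto the coordinates $n>M$. It tends to $0$ strongly, which proves (b).

By the definition of the kernel, $\widehat K_{M,N}\varphi_l^M=\ind_{\{l\ge1\}}\varphi_l^M$. Also $K_\rho\varphi_l=\ind_{\{l\ge1\}}\varphi_l$. Hence
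\[
\|\widehat K_{M,N}\varphi_l-K_\rho\varphi_l\|\le2\|\varphi_l-\varphi_l^M\|\to0 .
\]
The projections have norm at most $1$ and converge on a basis, so $\widehat K_{M,N}\to K_\rho=\sum_{l\ge1}E_l$ strongly.

The matrix entries of $E_l$ are $\nu_lP_m(s_l)P_n(s_l)$, where $\nu_l=\|\varphi_l\|^{-2}$. To finish (a) and (c), it remains to show that $\nu_l=\mu_l$.

\subsection*{Step 4. The weights}

Write $u=u_l$. By the product in \eqref{eq:limits}, the quotients of $F_{l+1}(t)$, $F_l(t)$ and $F_{l-1}(t)$ by $F_l(qt)$ are
\[
(1+ut)(1+qut),\qquad(1+qut)(1-qt/u),\qquad(1-t/u)(1-qt/u).
\]
Combine these three quadratics with the respective coefficients
\[
\alpha_l=\frac1{(1+u^2)(1+u^2/q)},\qquad\beta_l=1-\alpha_l-\gamma_l,\qquad\gamma_l=\frac1{(1+u^{-2})(1+u^{-2}/q)} .
\]
The result equals $1$ at the three points $t=0,\ u/q,\ -1/(qu)$, so it equals $1$ identically. Thus $F_l(qt)=\alpha_lF_{l+1}(t)+\beta_lF_l(t)+\gamma_lF_{l-1}(t)$. Comparing coefficients gives
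\begin{equation}\label{eq:dual}
T\varphi_l=\alpha_l\varphi_{l+1}+\beta_l\varphi_l+\gamma_l\varphi_{l-1},\qquad T=\operatorname{diag}(1,q,q^2,\dots).
\end{equation}
Since the $\varphi_l$ are orthogonal, the symmetry $\langle T\varphi_l,\varphi_{l+1}\rangle=\langle\varphi_l,T\varphi_{l+1}\rangle$ reads
\begin{equation}\label{eq:balance}
\nu_l\alpha_l=\nu_{l+1}\gamma_{l+1}.
\end{equation}
Therefore
\[
\frac{\nu_{l+1}}{\nu_l}=qu_l^{-4}\,\frac{1+u_{l+1}^{-2}}{1+u_l^{-2}}
=\rho^{-2}q^{4l+1}\,\frac{1+\rho^{-1}q^{2l+2}}{1+\rho^{-1}q^{2l}}=\frac{\mu_{l+1}}{\mu_l}.
\]
Both sequences have sum $1$. Indeed, $\sum_l\nu_l=\sum_l\langle e_0,E_le_0\rangle=1$ by completeness. And $Z\mu_l$ is the sum of the terms $r=2l$ and $r=2l+1$ of the series $\sum_rq^{r(r-1)/2}\rho^{-r}$, which equals $Z$ by \eqref{eq:classical}. Hence $\nu_l=\mu_l$, and (a) and (c) are proved.

\subsection*{Step 5. The two closed forms}

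Put $W_l=\mu_l\alpha_l\bigl(P_m(s_{l+1})P_n(s_l)-P_m(s_l)P_n(s_{l+1})\bigr)$. By \eqref{eq:dual} and \eqref{eq:balance},
\[
(q^m-q^n)\,\mu_lP_m(s_l)P_n(s_l)=W_l-W_{l-1}.
\]
As $l\to+\infty$ we have $W_l\to0$, since $\mu_l$ contains the factor $q^{2l^2}$ and all other factors grow at most exponentially. Summing over $l\ge1$ gives $(q^m-q^n)K_\rho(m,n)=-W_0$. This is \eqref{eq:CD}, because $\mu_0\alpha_0=q/(\rho(\rho+q)Z)$.

Finally, the first formula in \eqref{eq:limits} and the definition of $\mu_l$ give
\begin{gather*}
P_m(s_l)P_n(s_l)=\omega_m\omega_n\sum_{r=0}^{m+n}D_r^{m,n}\rho^{\frac{m+n}2-r}q^{l(2r-m-n)},\\
Z\mu_l=q^{2l^2}\rho^{-2l}\bigl(q^{-l}+\rho^{-1}q^l\bigr).
\end{gather*}
Substituting these in \eqref{eq:series} gives \eqref{eq:theta}. The theorem is proved.\qed

\begin{remark}
The realization $A_\rho$ is also characterized in \cite[\S5.2]{N} as the only one with eigenvalue $0$. This too follows from \eqref{eq:bound}.

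Let $S$ be the closure of $\tau$ on finitely supported sequences. A solution of $\tau f=zf$ is determined by $f_0$, so the deficiency indices of $S$ are at most $1$. By von Neumann's formula \cite[\S X.1]{RS}, $\dim D(B)/D(S)\le1$ for every self-adjoint realization $B$.

Since $\rho$ is arbitrary, the limit of \eqref{eq:bound} gives $|P_n(\sigma(u))|\le C(u)q^{n/4}$ for all $u>0$. So $s\mapsto P(s)=(P_n(s))_n$ is a continuous map $\R\to\ell^2$, and $S^*P(s)=(s-s_0)P(s)$. If $\varphi_0=P(s_0)$ were in $D(S)$, then $S\varphi_0=0$, so $\varphi_0\perp P(s)$ for all $s\ne s_0$. This contradicts continuity. Hence every realization with eigenvalue $0$ has domain $D(S)+\C\varphi_0$, and so equals $A_\rho$.
\end{remark}

\appendix
\section{The companion regime $q>1$}

Nothing above depends on this appendix. For completeness we treat the easier companion result \cite[Theorem~1.2]{N}, where the limit operator is bounded. Here we quote the same classical facts as \cite{N} and derive the kernel formulas in the same way. The only change is the observation that the matrices converge in norm.

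Let $q>1$, $Q=1/q$, $M-2N=\kappa$ and $\rho_M\to\rho$. Put $r_M=p_Mq^M$ and $c=(\rho q^\kappa)^{-1}$, so that $r_M\to1/c$. The off-diagonal entries of $H$ now carry a plus sign. Put $L_M=(\Lambda_N-H)/r_M$, $Ge_n=(-1)^ne_n$ and $L_M^+=GL_MG$. Since $\Lambda_k$ now decreases in $k$,
\[
\Pi_M:=G\widehat K_{M,N}G=\ind_{(-\infty,0)}(\widehat L_M^+).
\]
The off-diagonal and diagonal entries of $L_M^+$ are
\[
\sqrt{r_M^{-1}Q^n(1-Q^{n+1})(1-Q^{M-n})},\qquad(1-r_M^{-1})Q^n+r_M^{-1}(1-\rho_M)Q^N .
\]
They are $O(Q^{n/2}+Q^N)$. After extension by zero they therefore converge, uniformly in $n$, to the entries $\sqrt{cQ^n(1-Q^{n+1})}$ and $(1-c)Q^n$ of a bounded Jacobi operator $L$. Hence $\widehat L_M^+\to L$ and $\widehat L_M\to GLG$ in norm, and so in the strong resolvent sense.

The orthonormal polynomials $U_n$ of $L$ are the normalized Al-Salam--Carlitz~I polynomials with parameter $-c$ and base $Q$. By \cite[(14.24.2)]{KLS}, their orthogonality measure is carried by the points $Q^j$ and $x_j=-cQ^j$, $j\ge0$, and its mass at $x_j$ is
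\[
\mu_j^-=\frac{Q^j}{(-1/c;Q)_\infty\,(Q,-cQ;Q)_j}.
\]
As $e_0$ is cyclic and there is no atom at $0$, the operator $L$ is injective and has dense range. Let $\Pi=\ind_{(-\infty,0)}(L)$. Applying the continuous function $\min(\lambda,0)$ to $\widehat L_M^+\to L$ gives $\Pi_M\widehat L_M^+\to\Pi L$ in norm. Hence $\Pi_ML\to\Pi L$, and so $\Pi_M\to\Pi$ strongly. In particular
\[
(-1)^{m+n}K_{M,N}(m,n)\to\Pi(m,n)=\sum_{j\ge0}\mu_j^-U_m(x_j)U_n(x_j).
\]

By \cite[(14.24.5)]{KLS}, the values $f_j=U_n(x_j)$ satisfy
\begin{gather*}
(Q^{-n}-1)f_j=\xi_j(f_{j+1}-f_j)+\zeta_j(f_{j-1}-f_j),\\
\xi_j=-\frac1{cQ^{2j+1}},\qquad\zeta_j=-\frac{(1+cQ^j)(1-Q^j)}{cQ^{2j}}.
\end{gather*}
Here $\zeta_0=0$ and $\mu_j^-\xi_j=\mu_{j+1}^-\zeta_{j+1}$. Telescoping as in Step~5 gives
\[
(Q^{-m}-Q^{-n})\sum_{j=0}^r\mu_j^-U_m(x_j)U_n(x_j)
=\mu_r^-\xi_r\bigl(U_m(x_{r+1})U_n(x_r)-U_m(x_r)U_n(x_{r+1})\bigr).
\]
Since $x_r\to0$ and $x_{r+1}-x_r=c(1-Q)Q^r$, letting $r\to\infty$ yields the integrable form
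\[
\Pi(m,n)=\frac{1-Q}{Q\,(Q,-cQ,-1/c;Q)_\infty}\cdot\frac{U_m(0)U_n'(0)-U_m'(0)U_n(0)}{Q^{-m}-Q^{-n}}\qquad(m\ne n).
\]

\end{document}
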